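\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\head}[1]{\par\bigskip\noindent\textsf{\textbf{#1}}\ }

\begin{document}
\title[Best Complete Approximations: A Short Proof]{A Short Proof that Best Complete Approximations are Maximal Completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nishimura and Ok have shown that a complete preference relation which is nearest, in the top-difference semimetric, to a given preorder on a finite set must be a maximal completion of that preorder. We give a short and self-contained proof of this theorem. The distance is written as a sum with one term for each alternative. Preservation of strict preferences then follows from the signs of these terms, and preservation of indifferences from one linear identity. The same argument applies when alternatives are weighted, as long as the weights of indifferent alternatives are within a factor of two of each other, and this factor is the best possible.
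\end{abstract}

\maketitle

\section{Introduction}

Incomplete preferences have been a part of decision theory since the work of Aumann \cite{Aumann}, yet many economic models require a complete ranking as their input. An analyst who uses such a model may wish to substitute for an incomplete preference relation $\succsim$ the complete one whose choices resemble those of $\succsim$ most. Nishimura and Ok \cite{NO} make this precise by means of the \textit{top-difference semimetric} $D$ of \cite{NO2}, which counts the pairs of a menu and an alternative such that exactly one of two given preferences regards the alternative as maximal in the menu. They call a complete preference relation nearest to $\succsim$ a \textit{best complete approximation} of $\succsim$.

Nothing in this definition forces the approximation to honor the comparisons that $\succsim$ does make. The main theorem of \cite{NO} says that it honors them all: \textit{best complete approximations are maximal completions}. The original proof, which is the only one we know of, takes several pages. It rearranges a candidate ranking and follows the effect of this menu by menu. For strict preferences, the menus are sorted into five classes, two of which are compared through an injection. For indifferences, they are sorted into six classes in two different ways, and the resulting sums are played off against each other.

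Our purpose is to prove the theorem without classifying menus. We keep accounts by alternative instead. Up to a constant and a change of sign and scale, the distance from $\succsim$ to a ranking is a sum of \textit{gains}, one for each alternative. The gain of $z$ is a power of two if $z$ is ranked strictly below everything that is strictly preferred to it, and it is nonpositive otherwise. Two observations now suffice. First, if some gain is nonpositive, then demoting the lowest alternative with this property makes its gain positive and reduces no other gain. Second, if two indifferent alternatives are ranked apart, then lowering the upper one doubles the gains in between, while raising the lower one halves them. These effects cancel when the two moves are combined in the proportion $1:2$, and what remains is a strict improvement.

Much is inherited here from Nishimura and Ok. The division of the proof into strict preference, indifference and maximality is theirs. So are the rearrangements, apart from our choice of how far to demote, and so is the idea of showing that one of two opposite moves must succeed.\footnote{Giving one of two objects the position of the other, in whichever direction is profitable, is also familiar from Zykov's symmetrization in extremal graph theory \cite{Zykov}.} Our formula for $D$ is a rewriting of a special case of one from \cite{NO2}. That formula appears as Lemma 3 in \cite{NO}, where it is applied to completions once the main theorem is available. What we add is its use on rankings that are \textit{not} completions, and the sign argument and the exact cancellation that result. We derive the formula in a few lines, so no earlier result is assumed.

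Section 2 describes the problem. Section 3 states the main theorem, derives the formula, and recovers the duality theorem of \cite{NO}. Section 4 treats weighted alternatives, and Section 5 mentions two open questions. The proof of the main theorem is in Section 6.1, and may be read directly after Section 3.2.

\section{The Approximation Problem}

\subsection{Terminology}

Throughout, $X$ is a nonempty finite set of alternatives, and its nonempty subsets are called \textbf{menus}.

\head{Preference Relations.} A \textbf{preference relation} is a reflexive and transitive binary relation $\succsim$ on $X$. Its asymmetric part is $\succ$ and its symmetric part is $\sim$. It is \textbf{complete} if it compares every two alternatives. Each function $u:X\rightarrow\mathbb{R}$ induces a complete preference relation $\succsim_u$, with $x\succsim_u y$ iff $u(x)\geq u(y)$. Since $X$ is finite, every complete preference relation is induced by some integer-valued $u$.

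\head{Completions.} A complete preference relation $\succsim^{\ast}$ is a \textbf{completion} of $\succsim$ if ${\succsim}\subseteq{\succsim^{\ast}}$ and ${\succ}\subseteq{\succ^{\ast}}$. It is a \textbf{maximal completion} if, in addition, no other completion of $\succsim$ contains it. We call $u$ \textbf{$\succ$-increasing} if $x\succ y$ implies $u(x)>u(y)$. Thus $\succsim_u$ is a completion of $\succsim$ iff $u$ is $\succ$-increasing and $u(x)=u(y)$ whenever $x\sim y$.

\head{Maxima.} For a menu $S$, we write $M(S,\succsim)$ for the set of all $z\in S$ such that no $w\in S$ satisfies $w\succ z$.

\subsection{Best Complete Approximations}

The \textbf{top-difference semimetric} assigns to two preference relations the distance
\begin{equation*}
D(\succsim,\trianglerighteq):=\sum_{S}\left\vert M(S,\succsim)\,\triangle\,M(S,\trianglerighteq)\right\vert,
\end{equation*}
where $S$ ranges over all menus.\footnote{This is Klamler's distance \cite{Klamler} between the two induced choice correspondences. See \cite{NO2} for an axiomatic treatment of $D$.} A \textbf{best complete approximation} of $\succsim$ is a minimizer of $D(\succsim,\cdot)$ over all complete preference relations on $X$.

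\section{Characterization of Best Complete Approximations}

\subsection{The Main Theorem}

The result we are after is Theorem 2 of \cite{NO}.

\head{Theorem 1 (Nishimura and Ok).} \textsl{Let $\succsim$ be a preference relation on $X$. If $\succsim^{\ast}$ is a best complete approximation of $\succsim$, then $\succsim^{\ast}$ is a maximal completion of $\succsim$.}

\bigskip

From now on $\succsim$ is fixed. The only tool we need is the formula of the next subsection.

\subsection{Scores and Gains}

Take any $u:X\rightarrow\mathbb{R}$ and $z\in X$. Following \cite{NO}, we define the \textbf{down-set} of $z$, the \textbf{score} of $z$, and the \textbf{index} of $\succsim_u$ by
\begin{equation*}
L_u(z):=\{w\in X:u(w)\leq u(z)\},\qquad s_u(z):=2^{|L_u(z)|},\qquad \mathbb{I}(u):=\sum_{z\in X}s_u(z).
\end{equation*}
Let $k_u(z)$ be the number of $w\in L_u(z)$ with $w\succ z$. We say that $u$ \textbf{misplaces} $z$ if $k_u(z)\geq 1$, so $u$ is $\succ$-increasing iff it misplaces nothing. The \textbf{gain} of $z$ is
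\begin{equation*}
g_u(z):=\bigl(2^{1-k_u(z)}-1\bigr)s_u(z).
\end{equation*}
It depends on $u$ only through $L_u(z)$, and it satisfies
\begin{equation}
g_u(z)\leq 0\ \text{ if $u$ misplaces $z$},\qquad g_u(z)=s_u(z)>0\ \text{ otherwise}. \label{sign}
\end{equation}

\head{Lemma 2.} \textsl{Put $c:=\sum_S|M(S,\succsim)|$. For every $u:X\rightarrow\mathbb{R}$,}
\begin{equation}
D(\succsim,\succsim_u)=c-\tfrac12\sum_{z\in X}g_u(z). \label{gain}
\end{equation}
\textsl{In particular,}
\begin{equation}
D(\succsim,\succsim_u)=c-\tfrac12\,\mathbb{I}(u)\qquad\text{\textsl{if $u$ is $\succ$-increasing.}} \label{index}
\end{equation}

\medskip

\textit{Proof.} An alternative $z$ belongs to $M(S,\succsim_u)$ iff $z\in S\subseteq L_u(z)$, which holds for $\frac12 s_u(z)$ menus $S$. It also belongs to $M(S,\succsim)$ iff $S$ omits the $k_u(z)$ elements of $L_u(z)$ that are strictly preferred to $z$, which holds for the fraction $2^{-k_u(z)}$ of these menus. Summing the identity $|A\triangle B|=|A|+|B|-2|A\cap B|$ over all menus, with $A=M(S,\succsim)$ and $B=M(S,\succsim_u)$, we get
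\begin{equation*}
D(\succsim,\succsim_u)=c+\sum_{z\in X}\bigl(\tfrac12-2^{-k_u(z)}\bigr)s_u(z).
\end{equation*}
This is (\ref{gain}), and (\ref{index}) follows by (\ref{sign}). $\blacksquare$

\subsection{The Duality Theorem}

By Theorem 1, it is enough to minimize $D(\succsim,\cdot)$ over the completions of $\succsim$, and (\ref{index}) applies to each of these. We thus recover Theorem 4 of \cite{NO}.

\head{Theorem 3 (Nishimura and Ok).} \textsl{The best complete approximations of $\succsim$ are exactly the maximizers of the index among the completions of $\succsim$.}

\bigskip

The next example illustrates this result. It also shows why two different moves are needed to restore an indifference.

\head{Example 1.} Let $X=\{a,x,y,z_1,\ldots,z_m\}$ with $m\geq1$. Suppose that $x\sim y$, that $a\succ z_i$ for each $i$, and that no other distinct alternatives are comparable. The indicator function of $\{a,x\}$ is $\succ$-increasing, but it ranks $x$ above $y$. Its index is $2^m(2m+18)$. Lowering $x$ to the level of $y$ changes the index to $2^m(4m+16)$, while raising $y$ to the level of $x$ changes it to $2^m(m+24)$. So the first move brings no improvement when $m=1$, and the second does harm when $m\geq7$.

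Every completion is contained in the outcome of one of these moves, as one sees by merging the alternatives ranked strictly below $a$ into one class and the rest into another. By Theorems 1 and 3, the best complete approximation puts $x$ and $y$ at the top if $m\leq2$, and at the bottom if $m\geq3$. $\square$

\section{An Application to Weighted Alternatives}

Let $\mu:X\rightarrow(0,\infty)$ be a system of weights, and put $\mu(A):=\sum_{z\in A}\mu(z)$. The semimetric
\begin{equation*}
D^{\mu}(\succsim,\trianglerighteq):=\sum_S\mu\bigl(M(S,\succsim)\,\triangle\,M(S,\trianglerighteq)\bigr)
\end{equation*}
is introduced in \cite{NO2}, but the approximation problem is studied in \cite{NO} only for equal weights. As our proof deals with the alternatives one at a time, it accommodates weights readily. We write $\mathbb{I}^{\mu}(u):=\sum_{z\in X}\mu(z)s_u(z)$.

\head{Proposition 4.} \textsl{Suppose that $\mu(x)\leq2\mu(y)$ whenever $x\sim y$. Then the complete preference relations nearest to $\succsim$ with respect to $D^{\mu}$ are exactly the maximizers of $\mathbb{I}^{\mu}$ among the completions of $\succsim$, and each of them is a maximal completion.}

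\bigskip

If $\succsim$ is a partial order, the hypothesis holds for all positive weights. In general, the factor $2$ cannot be increased. To see this, note that for any positive weights, counting each $z$ with weight $\mu(z)$ in the proof of Lemma 2 gives
\begin{equation}
D^{\mu}(\succsim,\succsim_u)=\sum_S\mu(M(S,\succsim))-\tfrac12\sum_{z\in X}\mu(z)g_u(z). \label{weighted}
\end{equation}

\head{Example 2.} Fix $r>2$, and choose $m\geq1$ so large that $N:=2^{m+3}$ satisfies $(r-2)N\geq8(r+1)$. Let $X=\{x,y,z,a_1,\ldots,a_m\}$. Suppose that $x\sim y$, that $a_i\succ z$ for each $i$, and that no other distinct alternatives are comparable. Give weight $r$ to $x$, weight $N/2$ to $z$, and weight $1$ to all other alternatives.

For $T\subseteq\{x,y\}$, the indicator function $u_T$ of $T\cup\{a_1,\ldots,a_m\}$ is $\succ$-increasing, and
\begin{equation*}
\mathbb{I}^{\mu}(u_T)-mN=
\begin{cases}
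4N+8(r+1), & \text{if }T=\varnothing,\\
(r+2)N, & \text{if }T=\{x,y\},\\
(r+2)N+4, & \text{if }T=\{x\}.
\end{cases}
\end{equation*}
The third number exceeds the other two. Given any completion, merging the alternatives ranked strictly above $z$ into one class and the rest into another reduces no score, and produces one of the first two cases. By (\ref{weighted}), the relation induced by $u_{\{x\}}$ is therefore strictly closer to $\succsim$ than every completion is. $\square$

\section{Future Research}

Two questions seem worth pursuing. First, Aveni, Crippa and Principi \cite{ACP} study distances between linear orders in which menus are also weighted according to their size. Their definition makes sense for preorders, and one may ask for which such weights Theorem 1 survives. Our argument uses the fact that adding an element to a down-set exactly doubles the score, and this fails for general menu weights. Second, our proof shows how to improve any ranking that is not a maximal completion, but not how to find a maximal completion of largest index. It thus leaves untouched the algorithmic problem posed in \cite{NO}.

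\section{Proofs}

\subsection{Proof of Theorem 1}

Let $\succsim_u$ be a best complete approximation of $\succsim$, with $u$ integer-valued. We treat strict preferences first and indifferences second.

\head{Lemma 5.} \textsl{The function $u$ is $\succ$-increasing.}

\bigskip

\textit{Proof.} Suppose not. Let $y$ minimize $u$ among the misplaced alternatives, and let $x$ minimize $u$ on $\{w\in X:w\succ y\}$, so that $u(x)\leq u(y)$. Let $v$ agree with $u$ except that $v(y):=u(x)-\frac12$. By the choice of $x$, the function $v$ does not misplace $y$. Hence $g_v(y)>0\geq g_u(y)$ by (\ref{sign}).

The down-set of an alternative $z\neq y$ changes only if $u(x)\leq u(z)<u(y)$, and then it acquires just the element $y$. By the choice of $y$, such a $z$ is not misplaced by $u$. In particular, $x\succ z$ fails, and as $x\succ y$, so does $y\succ z$. Therefore $z$ is not misplaced by $v$ either, and its gain rises from $s_u(z)$ to $2s_u(z)$.

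So no gain falls, and that of $y$ rises. By (\ref{gain}), this contradicts the optimality of $\succsim_u$. $\blacksquare$

\head{Lemma 6.} \textsl{If $x\sim y$, then $u(x)=u(y)$.}

\bigskip

\textit{Proof.} Suppose that $x\sim y$ and $u(x)>u(y)$. Let $u^{-}$ and $u^{+}$ agree with $u$ except that $u^{-}(x):=u(y)$ and $u^{+}(y):=u(x)$. By transitivity, $x$ and $y$ stand in the same strict relations to every alternative, so $u^{-}$ and $u^{+}$ are $\succ$-increasing along with $u$. The three functions assign the following scores:
\begin{equation*}
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|ccc}
 & u & u^{-} & u^{+}\\ \hline
x & s_u(x) & 2s_u(y) & s_u(x)\\
y & s_u(y) & 2s_u(y) & s_u(x)\\
z\neq y\text{ with }u(y)\leq u(z)<u(x) & s_u(z) & 2s_u(z) & \frac12s_u(z)\\
\text{any other }z & s_u(z) & s_u(z) & s_u(z)
\end{array}
\end{equation*}
Indeed, the common down-set of $x$ and $y$ is $L_u(y)\cup\{x\}$ under $u^{-}$, and $L_u(x)$ under $u^{+}$. The down-set of a $z$ in the third row acquires $x$ under $u^{-}$ and loses $y$ under $u^{+}$, and no other down-set changes. The last two rows contribute nothing to the combination below, so
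\begin{equation}
\mathbb{I}(u^{-})+2\,\mathbb{I}(u^{+})-3\,\mathbb{I}(u)=s_u(x)+s_u(y)>0. \label{identity}
\end{equation}
Hence $u^{-}$ or $u^{+}$ has a larger index than $u$. By (\ref{index}), this contradicts the optimality of $\succsim_u$. $\blacksquare$

\bigskip

By Lemmas 5 and 6, $\succsim_u$ is a completion of $\succsim$. If another completion $\succsim_v$ contained it properly, then $L_u(z)\subseteq L_v(z)$ would hold for every $z$, strictly for at least one. This would give $\mathbb{I}(v)>\mathbb{I}(u)$, which (\ref{index}) again rules out. So $\succsim_u$ is a maximal completion, and Theorem 1 is proved. $\blacksquare$

\subsection{Proof of Proposition 4}

We follow Section 6.1, using (\ref{weighted}) in place of Lemma 2. The proof of Lemma 5 and the argument for maximality compare the terms of a sum one by one, so they are valid for any positive weights. In the proof of Lemma 6, the same table turns (\ref{identity}) into
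\begin{multline*}
\mathbb{I}^{\mu}(u^{-})+2\,\mathbb{I}^{\mu}(u^{+})-3\,\mathbb{I}^{\mu}(u)\\
=\bigl(2\mu(y)-\mu(x)\bigr)s_u(x)+\bigl(2\mu(x)-\mu(y)\bigr)s_u(y).
\end{multline*}
The two coefficients are nonnegative by hypothesis, and they add up to $\mu(x)+\mu(y)>0$, so the right-hand side is again positive. Every nearest complete preference relation is therefore a maximal completion. Finally, by (\ref{sign}) and (\ref{weighted}), minimizing $D^{\mu}(\succsim,\cdot)$ over the completions of $\succsim$ is the same as maximizing $\mathbb{I}^{\mu}$ over them. $\blacksquare$

\end{document}
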